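\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Slanted matrices, Riesz bases, and sampling]{Slanted matrices, Riesz bases,\\ and sampling at the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42C15, 94A20, 47B37}
\keywords{Slanted matrices, localized frames, complete interpolating sets, shift-invariant spaces, interlacing families}

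\begin{abstract}
We prove that a slanted matrix on the line which is bounded below can be made invertible by deleting rows. The decay we need is square summability of the rows and columns against the weight $(1+|j|)^s$ with $s>1/2$, and the exponent $1/2$ is sharp. It follows that every frame localized over the line in this sense contains a Riesz basis. In every shift-invariant space on $\R$ whose generators have this decay, each set of sampling contains a complete interpolating set, each set of interpolation extends to one, and there is a Shannon-type formula without redundant samples. In the plane we construct two Schwartz functions with orthonormal shifts whose space has no complete interpolating set at all.
\end{abstract}

\maketitle

\section{Introduction.}

Does every shift-invariant space have a sampling formula in which, as in Shannon's, no sample is redundant? Can all of the redundancy of a localized frame be removed by discarding some of its vectors? Both questions ask whether a slanted matrix that is bounded below has an invertible submatrix formed by some of its rows. We show that on the line the answer is yes, we find the decay exponent at which this stops being true, and we show that in the plane the answer is no.

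A small example shows what is involved. Let $b_1,b_2$ be smooth functions of equal $L^2$-norm with disjoint supports in $(0,1)$, and put
\[
\varphi=b_1-b_1(\cdot-1)+b_2+b_2(\cdot-1).
\]
The shifts of $\varphi$ are orthogonal. A sample of $f=\sum_k c_k\varphi(\cdot-k)$ is a multiple of $c_k-c_{k-1}$ or of $c_k+c_{k-1}$, so no translate of $\Z$ is a set of sampling. If $b_1(x_1)b_2(x_2)\neq0$, the samples on $\{x_1,x_2\}+\Z$ are stable, and they are described by a matrix of slant $1/2$. Half of them can be discarded: the samples on $\{x_1,x_2\}+2\Z$ are still stable, and their values can be prescribed arbitrarily in $\ell^2$. A set with these two properties is called \emph{complete interpolating}. For a general generator there is no such visible choice. Sometimes there is no choice at all, for Seip \cite{S95} found a set of sampling for the Paley--Wiener space that contains no complete interpolating set.

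Aldroubi, Baskakov, and Krishtal \cite{ABK} proved that a slanted matrix with sufficient decay which is bounded below in one $\ell^p$ is bounded below in all of them and has a localized left inverse. The decay was later relaxed by Shin and Sun \cite{SS} and by Tessera \cite{T}. That left inverse uses all the rows. Balan, Casazza, and Landau \cite{BCL} showed that a localized frame has subframes of density arbitrarily close to the critical one. For recent results of this kind, on frames and on Riesz sequences, see Bownik and van Velthoven \cite{BV} and the references there. These theorems do not reach the critical density and do not produce a basis. Complete interpolating sets and invertible submatrices have been obtained for special generators, by complex analysis or by total positivity \cite{BBG,DGLST,KW}. To our knowledge, the existence of even one complete interpolating set was not known for a general smooth, compactly supported generator on $\R$.

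Our result applies to all generators with stable shifts that decay, in the sense of \eqref{decay} below, slightly faster than $\sin(\pi x)/(\pi x)$. Seip's example thus sits exactly at the boundary of the theory.

\subsection{Localized Matrices: Definitions.}

An \emph{index set} is a subset of $\R$ with a bounded number of points in each interval of length one. We write $\chi_X$ for multiplication by the characteristic function of $X$, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. For a matrix $A$, the symbol $A_X$ denotes the submatrix of rows indexed by $X$, and $A_{XY}$ the submatrix with rows in $X$ and columns in $Y$. A matrix is \emph{$p$-bb} if $\|Ax\|_p\ge c\|x\|_p$ for some $c>0$ and all $x\in\ell^p$. All projections are orthogonal.

\begin{defn}
Let $A=(a_{\lambda\gamma})$ have rows in an index set $\Lambda$ and columns in an index set $\Gamma$.
\begin{itemize}
\item $A$ belongs to $\A_s$, $s\geq0$, if for some $K$ and all $\lambda\in\Lambda$, $\gamma\in\Gamma$,
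\[
\sum_{\gamma'}(1+|\lambda-\gamma'|)^{2s}|a_{\lambda\gamma'}|^2\le K^2,\qquad
\sum_{\lambda'}(1+|\lambda'-\gamma|)^{2s}|a_{\lambda'\gamma}|^2\le K^2 .
\]
The least such $K$ is denoted by $\|A\|_{\A_s}$.
\item $A$ belongs to $\mathcal C$ if
$\sum_{j\in\Z}\sup\{|a_{\lambda\gamma}|:\lambda-\gamma\in[j,j+1)\}<\infty$.
\end{itemize}
\end{defn}

\begin{rem}
Matrices of slant $\alpha$ correspond to $\Lambda=\alpha\Z$ and $\Gamma=\Z$. For $\omega(j)=(1+|j|)^s$, the class $\Sigma_\alpha^\omega$ of \cite{ABK} (scalar entries, $d=1$) lies in $\A_s\cap\mathcal C$. If $|a_{\lambda\gamma}|\le C(1+|\lambda-\gamma|)^{-\sigma}$ with $\sigma>1$, then $A\in\A_s\cap\mathcal C$ for some $s>1/2$.
\end{rem}

\begin{defn}
Let $P$ be a projection in $\ell^2(I)$, with $I$ countable. A set $X\subset I$ is a \emph{base} of $P$ if $\chi_X:\ran P\to\ell^2(X)$ is bijective. It is a \emph{$c$-base} if, in addition, $\|\chi_Xf\|\ge c\|f\|$ for all $f\in\ran P$.
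\end{defn}

\begin{rem}\label{embed}
Given finitely many index sets, take $\nu$ large and map the points of each set that lie in $[k,k+1)$ injectively into $\Z\cap[\nu k,\nu k+\nu)$. This changes $1+|\lambda-\gamma|$ by bounded factors only. So we may assume that index sets lie in $\Z$, and extend matrices by zero, or by the identity when we wish to invert them. A base of a projection extended by zero contains none of the added points.
\end{rem}

Section \ref{basic} contains the linear algebra that we need. In Section \ref{main} we prove that every projection in $\A_s$, $s>1/2$, has a base. Section \ref{submat} turns this into a theorem on invertible submatrices. Frames are treated in Section \ref{frames}, together with the sharpness of the exponent. Section \ref{sampling} contains the sampling theorem and the planar counterexample.

\section{Abstract Results}

\subsection{Localized Matrices: Basic Properties.}\label{basic}

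For $s>1/2$, the Cauchy--Schwarz inequality shows that a matrix in $\A_s$ has bounded absolute row and column sums. It is therefore bounded on every $\ell^p$, $p\in[1,\infty]$. We use two known results.

\begin{lem}\label{known}
\begin{enumerate}
\item[(i)] \textup{(Sun \cite{Sun})} For $s>1/2$, the matrices in $\A_s$ on $\Z\times\Z$ form a Banach algebra, up to an equivalent norm. If such a matrix is invertible on $\ell^2$, its inverse is in $\A_s$.
\item[(ii)] \textup{(Shin and Sun \cite[Theorem 2.1]{SS})} A matrix in $\mathcal C$ that is $p$-bb for some $p\in[1,\infty]$ is $q$-bb for all $q\in[1,\infty]$.
\end{enumerate}
\end{lem}

If $G\in\A_s$, $s>1/2$, is self-adjoint and has closed range, then the projection onto $\ran G$ is a contour integral of the resolvent of $G$. By (i), it belongs to $\A_s$.

For a projection $P$ in $\ell^2(I)$ and $X\subset I$ we put
\[
H_X(P)=P-\chi_{I\setminus X}.
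\]

\begin{lem}\label{base}
The set $X$ is a $c$-base of $P$ if and only if $\|H_X(P)f\|\ge c\|f\|$ for all $f\in\ell^2(I)$.
\end{lem}

\begin{proof}
The self-adjoint operator $H_X(P)$ is the orthogonal sum of the maps
\[
\chi_X:\ran P\to\ell^2(X),\qquad -\chi_{I\setminus X}:\ker P\to\ell^2(I\setminus X).
\]
If it is bounded below by $c$, it is invertible, and $X$ is a $c$-base. Conversely, suppose that the first map is bijective with lower bound $c$. Then so is its adjoint, the restriction of $P$ to $\ell^2(X)$. Hence $\|\chi_X(1-P)\|=\|(1-P)\chi_X\|\le\sqrt{1-c^2}$, and the second map also has lower bound $c$.
\end{proof}

The next lemma allows us to choose a base in stages. We first decide which points of a set $W$ are to belong to it.

\begin{lem}\label{schur}
Let $I=W\sqcup F$ and $Y\subset W$. Assume that $H=P_{WW}-\chi_{W\setminus Y}$ is invertible on $\ell^2(W)$. Then
\[
P^Y=P_{FF}-P_{FW}H^{-1}P_{WF}
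\]
is a projection in $\ell^2(F)$. If $X'$ is a $c'$-base of $P^Y$, then $Y\cup X'$ is a $c$-base of $P$, where $c^{-1}=\|H^{-1}\|+(1+\|H^{-1}\|^2)/c'$.
\end{lem}

\begin{proof}
Write $a=P_{WW}$, $b=P_{FW}$, $d=P_{FF}$. From $P^2=P$ we get $b^*b=a-a^2$, $db=b(1-a)$, and $d^2=d-bb^*$. Therefore
\[
(P^Y)^2=d-bH^{-1}\big[H^2+H(1-a)+(1-a)H-a+a^2\big]H^{-1}b^*.
\]
The bracket equals $(a-H)^2+2H-a$. This is $H$, because $a-H=\chi_{W\setminus Y}$ is idempotent. So the self-adjoint operator $P^Y$ is a projection.

The Schur complement of the block $H$ in $H_{Y\cup X'}(P)$ is $H_{X'}(P^Y)$. The estimate now follows from Lemma \ref{base}, the block inversion formula, and $\|b\|\le1$.
\end{proof}

\subsection{Main Result.}\label{main}

\begin{thm}\label{mainthm}
For $s>1/2$ and $K>0$ there is $c=c(s,K)>0$ such that every projection $P$ in $\ell^2(\Z)$ with $\|P\|_{\A_s}\le K$ has a $c$-base. If $P$ commutes with the translation by an integer $T\geq1$, the base can be chosen periodic, with period a multiple of $T$.
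\end{thm}

The proof has two parts. We first choose the base inside short, widely spaced intervals, which we call walls, so that the resulting projection $P^Y$ hardly couples the two sides of any wall. We then choose the base between the walls. The second part is not a perturbation argument, since the condition numbers of the long blocks between the walls can be far larger than the reciprocal of the coupling.

\begin{rem}
A projection defines a determinantal point process, and $P^Y$ is the kernel of that process conditioned on its configuration in $W$; see \cite{BQS}. Lemma \ref{wall} is a linear algebra form of the variance argument by which Ghosh and Peres \cite{GP} proved number rigidity. The second part uses the method of interlacing families of Marcus, Spielman, and Srivastava \cite{MSS}, and a standard cluster expansion, as in \cite{KP}.
\end{rem}

For a bounded real function $\phi$ on $I$ and a matrix $Q$ indexed by a subset of $I$, put
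\[
\E(Q)=\frac12\sum_{i,j}|\phi(i)-\phi(j)|^2|Q_{ij}|^2 .
\]

\begin{lem}\label{wall}
Let $P$ be a projection in $\ell^2(I)$ with $\E(P)<\infty$, and let $W\subset I$ have $w\geq1$ elements. There is $Y\subset W$ such that $H=P_{WW}-\chi_{W\setminus Y}$ is invertible and
\[
\|H^{-1}\|\le(w+1)^w,\qquad \E(P^Y)\le3\,\E(P).
\]
\end{lem}

\begin{proof}
Consider first a single point $x$. Let $p=P_{xx}$ and $v=(P_{ix})_{i\neq x}$, and let $d$ be the matrix $P$ with the row and column $x$ removed. Then $\|v\|^2=p(1-p)$ and
\[
\E(P)=\E(d)+\sum_i|\phi(i)-\phi(x)|^2|v_i|^2 .
\]
If $v=0$, then $p\in\{0,1\}$, and one of the two choices for $x$ has pivot $\pm1$ and yields $d$. Otherwise both choices are possible. Including $x$ in $Y$ has pivot $p$ and yields $P^1=d-vv^*/p$. Excluding it has pivot $p-1$ and yields $P^0=d+vv^*/(1-p)$. The cross terms cancel in the weighted average, so
\[
p|P^1_{ij}|^2+(1-p)|P^0_{ij}|^2=|d_{ij}|^2+\frac{|v_i|^2|v_j|^2}{\|v\|^2}.
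\]
Moreover,
\[
\frac1{2\|v\|^2}\sum_{i,j}|\phi(i)-\phi(j)|^2|v_i|^2|v_j|^2
=\min_{\tau\in\R}\sum_i|\phi(i)-\tau|^2|v_i|^2 .
\]
Taking $\tau=\phi(x)$, we obtain
\begin{equation}\label{mono}
p\,\E(P^1)+(1-p)\,\E(P^0)\le\E(P).
\end{equation}
If both $p$ and $1-p$ are at least $1/(w+1)$, we make the choice with the smaller value of $\E$. If not, we make the choice whose weight in \eqref{mono} exceeds $w/(w+1)$. In every case the pivot has modulus at least $1/(w+1)$, and $\E$ grows by a factor of at most $1+1/w$.

Now treat the points of $W$ one after another. This is Gaussian elimination in $P-\chi_{W\setminus Y}$. The final projection is therefore $P^Y$, and $\det H$ is the product of the pivots. Thus $\E(P^Y)\le(1+1/w)^w\E(P)$ and $|\det H|\ge(w+1)^{-w}$. Since $\|H\|\le1$, we have $\|H^{-1}\|\le|\det H|^{-1}$.
\end{proof}

The next lemma is a special case, with complex vectors, of the interlacing theorem of Anari and Oveis Gharan \cite{AO}. We derive it from three standard facts. A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane.
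\begin{enumerate}
\item[(a)] The elementary symmetric polynomials are stable. So is $\det(y+\sum_i z_iM_i)$ for positive semidefinite $M_i$. Giving a variable a real value, or passing to a coefficientwise limit of bounded degree, produces a stable polynomial or zero \cite{W}.
\item[(b)] If $f+\xi g$ is stable and has degree at most one in $z$, where $f,g$ do not involve the variable $\xi$, then $f-\partial_zg$ is stable or zero (Lieb and Sokal \cite{LS}; see also \cite{W}).
\item[(c)] Let $f,g$ be real polynomials of the same degree, with leading coefficients of the same sign, all of whose convex combinations have only real zeros. Then $f$ and $g$ have a common interlacing. In particular, the least zero of $f+g$ lies between their least zeros \cite{MSS}.
\end{enumerate}

\begin{lem}\label{inter}
Let a finite set $I$ be partitioned into blocks $B_n$, and let $0\le k_n\le|B_n|$ be integers. Let $\X$ be the family of sets $X$ with $|X\cap B_n|=k_n$ for all $n$. Given vectors $u_i$, $i\in I$, in a nonzero finite-dimensional Hilbert space, put $M_X=\sum_{i\in X}u_iu_i^*$. Then
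\[
q(t)=\sum_{X\in\X}\det(M_X-t)
\]
has only real zeros. For some $X\in\X$, the least eigenvalue of $M_X$ is at least the least zero of $q$.
\end{lem}

\begin{proof}
Let $g(\xi)=\sum_X\nu_X\prod_{i\in X}\xi_i$ be homogeneous and stable, with all $\nu_X\geq0$. Put $q_g(t)=\sum_X\nu_X\det(M_X-t)$. The polynomial
\[
g\big((\xi_i-1)_{i\in I}\big)\,\det\Big(y+\sum_iz_iu_iu_i^*\Big)
\]
is stable and has degree at most one in each $\xi_i$ and each $z_i$. Replace each $\xi_i$ by $-\partial_{z_i}$, using (b), and then set $z=0$. On a polynomial of degree at most one in $z_i$, applying $1+\partial_{z_i}$ at $z_i=0$ is evaluation at $z_i=1$. By the homogeneity of $g$, the result is therefore $\pm q_g(-y)$. This is a nonzero real polynomial, and it is stable, so its zeros are real.

We begin with $g=\sum_{X\in\X}\prod_{i\in X}\xi_i$, which is a product of elementary symmetric polynomials. Given $i$, write $g=g_0+g_1$, where $g_1$ collects the monomials containing $\xi_i$. If one part is zero, we keep the other. Otherwise, rescaling $\xi_i$ and using (a), we see that every convex combination of $g_0$ and $g_1$ is stable. By (c), one of $q_{g_0}$, $q_{g_1}$ has least zero at least that of $q_g$, and we keep the corresponding part. After all $i\in I$ have been treated, a single monomial remains.
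\end{proof}

To locate the least zero we use the following criterion.

\begin{lem}\label{cluster}
Let $\sigma_n$, with $n$ in a finite set, be complex measures on the circle $\T$ with $\sigma_n(\T)=1$ and total variation at most $2$. For each nonempty set $S$ of indices, let $V_S$ be a continuous function of $(z_n)_{n\in S}$. If
\begin{equation}\label{small}
\sum_{S\ni n}8^{|S|}\|V_S\|_\infty\le\frac12\quad\text{for every }n,
\end{equation}
then $\int\exp\big(\sum_SV_S\big)\prod_nd\sigma_n\neq0$.
\end{lem}

\begin{proof}
Put $f_S=e^{V_S}-1$ and $a_S=4^{|S|}\|f_S\|_\infty$. By \eqref{small}, $\sum_{S\ni n}2^{|S|}a_S\le1$. Call a nonempty family $\mathcal G$ of sets a \emph{cluster} if its intersection graph is connected, and write $U(\mathcal G)$ for its union.

Let $\tau_k$ be the maximum over $n$ of $\sum_{\mathcal G}\prod_{S\in\mathcal G}a_S$, the sum being over the clusters with at most $k$ members and with $n\in U(\mathcal G)$. Remove from such a cluster one member $S\ni n$. What remains splits into clusters with disjoint unions, each of which meets $S$. Hence
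\[
\tau_k\le\max_n\sum_{S\ni n}a_S(1+\tau_{k-1})^{|S|}.
\]
Since $\tau_0=0$, induction gives $\tau_k\le1$ for all $k$.

For a set $\Omega$ of indices, let
\[
\mathcal Z(\Omega)=\int\prod_{S\subset\Omega}(1+f_S)\prod_{n\in\Omega}d\sigma_n,\qquad\mathcal Z(\emptyset)=1.
\]
We show by induction on $|\Omega|$ that $|\mathcal Z(\Omega)|\ge\frac12|\mathcal Z(\Omega\setminus\{n\})|$ for $n\in\Omega$, which proves the lemma. Expand the product, and in each term separate the cluster that covers $n$, if there is one. This gives
\[
\mathcal Z(\Omega)=\mathcal Z(\Omega\setminus\{n\})+\sum_{\mathcal G:\ n\in U(\mathcal G)\subset\Omega}\zeta(\mathcal G)\,\mathcal Z(\Omega\setminus U(\mathcal G)),
\]
where $|\zeta(\mathcal G)|\le2^{|U(\mathcal G)|}\prod_{S\in\mathcal G}\|f_S\|_\infty$. By the induction hypothesis,
\[
|\mathcal Z(\Omega\setminus U(\mathcal G))|\le2^{|U(\mathcal G)|-1}|\mathcal Z(\Omega\setminus\{n\})|.
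\]
Since $|U(\mathcal G)|\le\sum_{S\in\mathcal G}|S|$ and all $\tau_k\le1$, the sum over clusters has modulus at most $\frac12|\mathcal Z(\Omega\setminus\{n\})|$.
\end{proof}

We can now treat weakly coupled blocks. The essential feature of the next statement is that the permitted coupling does not depend on the size of the blocks.

\begin{prop}\label{weak}
Let a countable set $I$ be partitioned into blocks $B_n$ with $|B_n|\le b$. Let $P$ be a projection in $\ell^2(I)$ whose blocks $P_{nm}=P_{B_nB_m}$ satisfy
\[
\varepsilon:=\sup_n\sum_{m\neq n}\|P_{nm}\|_\HS\le\varepsilon_0:=\frac1{500}.
\]
Then $P$ has a $c$-base with $c=1/(11b)$.
\end{prop}

\begin{proof}
Write $P=D+O$, where $D$ is the block diagonal part. The Schur test gives $\|O\|\le\varepsilon$. We have $\tr(P_{nn}-P_{nn}^2)=\sum_{m\neq n}\|P_{nm}\|_\HS^2\le\varepsilon^2$. Hence the eigenvalues $\lambda$ of $P_{nn}$ satisfy
\begin{equation}\label{eig}
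\sum_\lambda\min(\lambda,1-\lambda)\le2\varepsilon^2 .
\end{equation}
In Steps 1 and 2 we assume that $I$ is finite, and we require only $\varepsilon\le1/100$. Let $r$ be the rank of $P$; we may assume $r\geq1$. Let $k_n$ be the number of eigenvalues of $P_{nn}$ above $1/2$. Since $\|P-D\|<1/2$, we have $\sum_nk_n=r$.

\textit{Step 1}. Let $\mu(J)=\det P_{JJ}$ for $J\subset I$ with $|J|=r$. For a diagonal matrix $Z$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det\big(PZ|_{\ran P}\big)=\det\big(1+(Z-1)P\big)=\sum_J\mu(J)\prod_{i\in J}Z_{ii}.
\end{equation}
Let $Z=\sum_nz_n\chi_{B_n}$ with $z_n\in\T$. We claim that
\begin{equation}\label{gen}
\sum_J\mu(J)\prod_nz_n^{|J\cap B_n|-k_n}=\exp\sum_SV_S(z),
\end{equation}
where the functions $V_S$ satisfy \eqref{small}.

For an eigenvalue $\lambda$ of $P_{nn}$, put $\delta=\min(\lambda,1-\lambda)$. The number $1+(z_n-1)\lambda$ equals $1+\delta(z_n-1)$ if $\lambda\le1/2$, and $z_n(1+\delta(\bar z_n-1))$ if $\lambda>1/2$. By \eqref{eig},
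\[
\det\big(1+(z_n-1)P_{nn}\big)=z_n^{k_n}e^{V_{\{n\}}(z_n)},\qquad\|V_{\{n\}}\|_\infty\le8\varepsilon^2 .
\]
Also, $R_n=(z_n-1)\big(1+(z_n-1)P_{nn}\big)^{-1}$ has norm at most $4$. With $R=\bigoplus_nR_n$ we have $1+(Z-1)P=(1+(Z-1)D)(1+RO)$. Since $\|RO\|<1$ and $\tr(RO)=0$,
\[
\det(1+RO)=\exp\sum_{j\ge2}\frac{(-1)^{j-1}}j\sum_{n_1,\dots,n_j}\tr\big(R_{n_1}O_{n_1n_2}\cdots R_{n_j}O_{n_jn_1}\big).
\]
For $|S|\geq2$, let $V_S$ be the sum of the terms in the exponent with $\{n_1,\dots,n_j\}=S$. As $j\ge2$, each trace has modulus at most $4^j\|O_{n_1n_2}\|_\HS\cdots\|O_{n_jn_1}\|_\HS$. The sum of these bounds over the $j$-tuples that contain a given $n$ is at most $j(4\varepsilon)^j$. Consequently,
\[
\sum_{S\ni n}8^{|S|}\|V_S\|_\infty\le64\varepsilon^2+\sum_{j\ge2}(32\varepsilon)^j\le\frac12,
\]
and \eqref{gen} is proved.

\textit{Step 2}. We apply Lemma \ref{inter} to the columns $u_i$ of $P$, so that $M_X=P\chi_X|_{\ran P}$. It suffices to prove that $q(t)\ne0$ for $t\le(11b)^{-2}$. Indeed, some $X$ with $|X|=r$ then satisfies $\|\chi_Xf\|\ge\|f\|/(11b)$ on $\ran P$, and such a set is a base.

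Clearly $q(t)>0$ for $t<0$. Let $0\le t\le(11b)^{-2}$, and choose a complex number $\theta$ with $\theta^2=-t/(1-t)$. Then $b|\theta|\le1/10$. If $|J|=|X|=r$, then $|J\triangle X|=2|J\setminus X|$. So \eqref{CB}, with $Z=\chi_X-t$, gives
\[
\det(M_X-t)=(1-t)^r\sum_J\mu(J)\,\theta^{|J\triangle X|}.
\]
Summing over $X\in\X$, we obtain
\begin{equation}\label{qform}
q(t)=(1-t)^r\sum_J\mu(J)\prod_n\psi_n(|J\cap B_n|).
\end{equation}
Here, for $0\le N\le|B_n|$ and any $N$-element set $J'\subset B_n$,
\[
\psi_n(N)=\sum_{X'\subset B_n,\ |X'|=k_n}\theta^{|J'\triangle X'|}.
\]
There are at most $b^j/j!$ sets $X'$ with $|J'\triangle X'|=j$, and there are none unless $|N-k_n|\le j$. Hence $h_n(z)=\sum_N\psi_n(N)z^{k_n-N}$ satisfies
\[
|h_n(z)-1|\le\sum_{j\geq1}(2j+1)\frac{10^{-j}}{j!}<\frac13,\qquad z\in\T.
\]
Let $m$ be normalized arc length on $\T$. Then $\int z^{N-k_n}h_n\,dm=\psi_n(N)$, and in particular $|\psi_n(k_n)|\ge2/3$. The measure $d\sigma_n=h_n\,dm/\psi_n(k_n)$ has mass $1$ and total variation at most $2$. By \eqref{gen} and \eqref{qform},
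\[
q(t)=(1-t)^r\prod_n\psi_n(k_n)\int\exp\Big(\sum_SV_S\Big)\prod_nd\sigma_n .
\]
This is nonzero by Lemma \ref{cluster}.

\textit{Step 3}. Now let $I$ be infinite and $\varepsilon\le1/500$. Let $\Omega$ be a finite union of blocks, and put $P_\Omega=\chi_\Omega P\chi_\Omega=D_\Omega+O_\Omega$. By \eqref{eig}, $\|(\zeta-D_\Omega)^{-1}\|\le3$ on the circle $|\zeta-1|=1/2$. Thus
\[
Q_\Omega=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-P_\Omega)^{-1}\,d\zeta
\]
is a well-defined projection supported in $\Omega$. Expanding the resolvent in powers of $O_\Omega$, we get
\[
\sum_{m\ne n}\|(Q_\Omega)_{nm}\|_\HS\le\frac12\sum_{j\geq1}3^{j+1}\varepsilon^j\le\frac1{100}.
\]
By Steps 1 and 2, $Q_\Omega$ has a $c$-base $X_\Omega$ with $c=1/(11b)$.

Let $\Omega$ increase to $I$. Then $P_\Omega\to P$ strongly, and the resolvents are uniformly bounded on the circle. Hence $Q_\Omega\to P$ strongly. Along a subsequence, the characteristic functions of $X_\Omega$ converge pointwise to that of a set $X$. So $H_{X_\Omega}(Q_\Omega)\to H_X(P)$ strongly, and $X$ is a $c$-base by Lemma \ref{base}.
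\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We may assume that $s\le1$. We write $C_s$ for constants that depend only on $s$. All intervals are intervals of integers.

\textit{Step 1: one wall}. Let $W$ be an interval of $w$ points. Let $\phi$ equal $0$ to the left of $W$ and $1$ to the right of $W$, and interpolate linearly in between. Then $|\phi(i)-\phi(j)|\le(|i-j|/w)^s$. Each of the $3w$ rows within distance $w$ of $W$ contributes at most $K^2w^{-2s}$ to $\E(P)$. A row at distance $\rho>w$ from $W$ contributes at most $K^2\rho^{-2s}$. Therefore
\[
\E(P)\le C_sK^2w^{1-2s}.
\]
Fix $w=w(s,K)$ so large that $3\E(P)\le(\varepsilon_0/4)^2$, wherever $W$ is placed. For the set $Y$ given by Lemma \ref{wall}, $\E(P^Y)$ is the squared Hilbert--Schmidt norm of the block of $P^Y$ that joins the two sides of $W$. This block thus has Hilbert--Schmidt norm at most $\varepsilon_0/4$.

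\textit{Step 2: all walls}. For an integer $L\geq2w$, let
\[
W_n=[nL,nL+w),\qquad B_n=[nL+w,(n+1)L),\qquad n\in\Z.
\]
Apply Step 1 to $P$ and each $W_n$ separately. This gives sets $Y_n\subset W_n$ and invertible matrices $H_n=P_{W_nW_n}-\chi_{W_n\setminus Y_n}$. Put $W=\bigcup W_n$, $Y=\bigcup Y_n$, and $F=\bigcup B_n$.

For a matrix $Q$, extended by zero, let $Q_{nm}$ denote its blocks with respect to the intervals $[nL,(n+1)L)$, and put
\[
N(Q)=\max\Big\{\sup_n\sum_m\|Q_{nm}\|_\HS,\ \sup_m\sum_n\|Q_{nm}\|_\HS\Big\}.
\]
This norm is submultiplicative, dominates the operator norm, and does not increase when entries are replaced by zero.

Let $P^{\rm far}$ keep only the entries of $P$ with $|i-j|\ge L/2$. In the block $(n,m)$, such entries have $|i-j|\ge L(1+|n-m|)/4$. Each block has $L$ rows, so the Cauchy--Schwarz inequality gives
\[
\eta:=N(P^{\rm far})\le(LK^2)^{1/2}\Big(\sum_{k\in\Z}\big(L(1+|k|)/4\big)^{-2s}\Big)^{1/2}\le C_sKL^{1/2-s}.
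\]
Thus $\eta\to0$ as $L\to\infty$, while $w$ stays fixed.

Let $H=P_{WW}-\chi_{W\setminus Y}$ and $H^\circ=\bigoplus_nH_n$. Then $N(H-H^\circ)\le\eta$ and $N((H^\circ)^{-1})\le\kappa:=\sqrt w\,(w+1)^w$. If $\kappa\eta\le1/2$, a Neumann series shows that $H$ is invertible and that
\[
N(H^{-1})\le2\kappa,\qquad N\big(H^{-1}-(H^\circ)^{-1}\big)\le2\kappa^2\eta .
\]
Let $U$ keep those entries of $P_{FW}$ that join some $W_n$ to $B_{n-1}\cup B_n$. Then $N(U)\le2\sqrt w$ and $N(P_{FW}-U)\le\eta$. Consequently,
\[
N(P^Y-\widetilde P)\le C(w)\eta,\qquad\text{where }\widetilde P=P_{FF}-U(H^\circ)^{-1}U^*,
\]
and $C(w)$ depends only on $w$.

If $|n-m|\geq2$, the block $\widetilde P_{nm}$ is a submatrix of $P^{\rm far}$. The block $\widetilde P_{n-1,n}$ involves only the wall $W_n$. It equals
\[
P_{B_{n-1}B_n}-P_{B_{n-1}W_n}H_n^{-1}P_{W_nB_n},
\]
and by Step 1 its Hilbert--Schmidt norm is at most $\varepsilon_0/4$. Hence
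\[
\sum_{m\neq n}\|(P^Y)_{nm}\|_\HS\le\frac{\varepsilon_0}2+(1+C(w))\eta\le\varepsilon_0
\]
for a sufficiently large $L=L(s,K)$. Proposition \ref{weak} provides a $(11L)^{-1}$-base $X'$ of the projection $P^Y$. By Lemma \ref{schur}, $X=Y\cup X'$ is a $c$-base of $P$, with $c$ depending only on $s$ and $K$.

\textit{Step 3: periodicity}. Suppose that $P$ commutes with translation by $T$, and fix an integer $\rho\geq1$. Two of the sets $(X-a)\cap[0,\rho)$, $a\in T\rho\Z$, must coincide, say for $a<a'$. Let $X^*$ be the set of period $a'-a$ that agrees with $X$ on $[a,a')$. It then agrees with $X$ on $[a,a'+\rho)$. Put $H_*=H_{X^*}(P)$. By translation invariance, $\|H_*f\|\ge c\|f\|$ for every $f$ supported in an interval of $\rho$ points. Hence, for all $f\in\ell^2$,
\[
c^2\|f\|^2\le\frac1\rho\sum_{k\in\Z}\|H_*\chi_{[k,k+\rho)}f\|^2=\sum_{i,j}\Big(1-\frac{|i-j|}\rho\Big)_+(H_*^2)_{ij}f_j\bar f_i .
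\]
Since $H_*^2=1-P-\chi_{X^*}+P\chi_{X^*}+\chi_{X^*}P$, we have $|(H_*^2)_{ij}|\le|P_{ij}|$ for $i\neq j$. By the Schur test and the Cauchy--Schwarz inequality, the last sum differs from $\|H_*f\|^2$ by at most
\[
K\Big(\sum_{k\in\Z}\min(1,|k|/\rho)^2(1+|k|)^{-2s}\Big)^{1/2}\|f\|^2 .
\]
The coefficient of $\|f\|^2$ tends to $0$ as $\rho\to\infty$. For large $\rho$, the periodic set $X^*$ is therefore a $(c/2)$-base, and we rename $c/2$ as $c$.
\end{proof}

\subsection{Invertible Submatrices and Completion.}\label{submat}

A part of the base may be prescribed in advance.

\begin{cor}\label{extend}
Let $P\in\A_s$, $s>1/2$, be a projection in $\ell^2(\Lambda)$, where $\Lambda$ is an index set. Suppose that $\chi_{\Lambda_0}$ maps $\ran P$ onto $\ell^2(\Lambda_0)$ for some $\Lambda_0\subset\Lambda$, possibly empty. Then $P$ has a base that contains $\Lambda_0$.
\end{cor}

\begin{proof}
The hypothesis says that $P_{\Lambda_0\Lambda_0}$ is invertible. Apply Lemma \ref{schur} with $W=Y=\Lambda_0$. The projection $P^Y$ is in $\A_s$ by Lemma \ref{known}(i). It has a base $X'$ by Theorem \ref{mainthm} and Remark \ref{embed}. Then $\Lambda_0\cup X'$ is a base of $P$.
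\end{proof}

\begin{thm}\label{matrix}
Let $s>1/2$, and let $A\in\A_s$ be a $2$-bb matrix with rows in $\Lambda$ and columns in $\Gamma$. Let $\Lambda_0\subset\Lambda$, possibly empty, be such that $A_{\Lambda_0}:\ell^2(\Gamma)\to\ell^2(\Lambda_0)$ is onto. Then there is a set $X$ with $\Lambda_0\subset X\subset\Lambda$ such that
\[
A_X:\ell^q(\Gamma)\to\ell^q(X)
\]
is invertible for all $q\in[1,\infty]$, and $A_X^{-1}\in\A_s$.

If also $A\in\mathcal C$, each of the two hypotheses may be assumed in any one $\ell^p$, $p\in[1,\infty]$, instead of $\ell^2$. If $\Lambda=\alpha\Z$, $\Lambda_0=\emptyset$, and a translation by some $T\in\Lambda$, $T>0$, maps $\ran A$ onto itself, then $X$ can be chosen periodic, with period a multiple of $T$.
\end{thm}

\begin{proof}
The matrix $AA^*\in\A_s$ has the closed range $\ran A$. So the projection $P$ onto $\ran A$ is in $\A_s$. Since $A$ is an isomorphism of $\ell^2(\Gamma)$ onto $\ran P$, the matrix $A_X$ is invertible on $\ell^2$ exactly when $X$ is a base of $P$. Corollary \ref{extend} provides such a set $X$, and in the periodic case Theorem \ref{mainthm} does. By Lemma \ref{known}(i), $A_X^{-1}=A_X^*(A_XA_X^*)^{-1}\in\A_s$. This matrix is bounded on every $\ell^q$ and inverts $A_X$ there.

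Finally, $A_{\Lambda_0}$ is onto in $\ell^p$ if and only if its adjoint matrix is $p'$-bb, where $1/p+1/p'=1$. For $A\in\mathcal C$, both hypotheses are thus independent of $p$ by Lemma \ref{known}(ii).
\end{proof}

In particular, for $d=1$, scalar entries, and $s>1/2$, a $p$-bb matrix in the class $\Sigma^\omega_\alpha$ of \cite{ABK} has a left inverse of a very special form: it discards some coordinates and inverts the rest. Its range in $\ell^q$ is complemented, for all $q$ at once, by the coordinate subspace $\ell^q(\Lambda\setminus X)$.

\section{Applications}

\subsection{Frames and Riesz Bases.}\label{frames}

Let $\Lambda$ be an index set. We call a frame $\{f_\lambda\}_{\lambda\in\Lambda}$ for a Hilbert space \emph{$s$-localized} if its Gram matrix is in $\A_s$. No reference basis is needed for this definition.

\begin{thm}\label{framethm}
If $s>1/2$, every $s$-localized frame contains a Riesz basis. Moreover, every subfamily that is a Riesz sequence can be completed to a Riesz basis by adding vectors of the frame. For $s\le1/2$, there is an $s$-localized Parseval frame that contains no Riesz basis.
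\end{thm}

\begin{proof}
The analysis operator is an isomorphism onto the range of the Gram matrix. Let $P$ be the projection onto this range. Then $\{f_\lambda\}_{\lambda\in X}$ is a Riesz sequence if and only if $\chi_X$ maps $\ran P$ onto $\ell^2(X)$, and a Riesz basis if and only if $X$ is a base of $P$. For $s>1/2$ we have $P\in\A_s$, and Corollary \ref{extend} applies. The last assertion is proved in the next example.
\end{proof}

\begin{exmp}
The following frame is essentially that of Casazza and Christensen \cite{CC}. Split the positive integers into consecutive intervals $I_n$ with $n$ points, $n\geq2$. Let $P$ be the projection onto the sequences whose sum over each $I_n$ is zero. Its columns form a Parseval frame for $\ran P$, with Gram matrix $P$. The off-diagonal entries in $I_n\times I_n$ equal $-1/n$, so $\|P\|_{\A_{1/2}}^2\le2$.

A base $X$ would have to omit exactly one point $x$ of each $I_n$. The column $f$ of $P$ with index $x$ then satisfies $\|\chi_Xf\|^2=\|f\|^2/n$. Hence there is no base, and Theorem \ref{mainthm} fails at $s=1/2$.
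\end{exmp}

\subsection{Sampling and Reconstruction Problems.}\label{sampling}

Let $\Phi=(\varphi_1,\dots,\varphi_r)$ be continuous functions on $\R$ such that
\begin{equation}\label{decay}
\sum_{k\in\Z}(1+|k|)^{2s}\sup_{x\in[k,k+1]}|\varphi_l(x)|^2<\infty,\qquad l=1,\dots,r.
\end{equation}
For $s>1/2$, these suprema are summable. Assume that the integer shifts of $\Phi$ form a Riesz sequence in $L^2(\R)$. They are then stable in every $L^p$ \cite{JM}. That is, on
\[
V^p(\Phi)=\Big\{\sum_{l,k}c_{l,k}\,\varphi_l(\cdot-k):\ c\in\ell^p\Big\},\qquad p\in[1,\infty],
\]
the $L^p$-norm is equivalent to $\|c\|_p$. We refer to \cite{AG} for background on these spaces.

\begin{defn}
An index set $\Lambda$ is a \emph{set of sampling} for $V^p(\Phi)$ if the restriction map $V^p(\Phi)\to\ell^p(\Lambda)$ is bounded below. It is a \emph{set of interpolation} if this map is onto, and a \emph{complete interpolating set} if the map is an isomorphism.
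\end{defn}

\begin{thm}\label{samplingthm}
Let $\Phi$ be as above, with $s>1/2$, and let $p\in[1,\infty]$.
\begin{enumerate}
\item[(i)] Every set of sampling for $V^p(\Phi)$ contains a set that is complete interpolating for all $V^q(\Phi)$, $q\in[1,\infty]$.
\item[(ii)] Every set of interpolation for $V^p(\Phi)$ is contained in such a set. The latter can be chosen inside any set of sampling that contains the given set.
\item[(iii)] There are an integer $N\geq1$ and points $x_1,\dots,x_{rN}\in[0,N)$ such that $\{x_1,\dots,x_{rN}\}+N\Z$ is complete interpolating for all $V^q(\Phi)$. There are functions $S_1,\dots,S_{rN}\in V^1(\Phi)$, satisfying \eqref{decay}, such that
\[
f=\sum_{j=1}^{rN}\sum_{k\in\Z}f(x_j+Nk)\,S_j(\cdot-Nk),\qquad f\in V^q(\Phi).
\]
The series converges unconditionally in $L^q$ for $q<\infty$, and pointwise for $q=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Label the function $\varphi_l(\cdot-k)$ by the point $k+(l-1)/r$. For any index set $\Lambda$, the sampling matrix $A=(\varphi_l(\lambda-k))$ is in $\A_s\cap\mathcal C$ by \eqref{decay}. So (i) follows from Theorem \ref{matrix}.

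By uniform continuity and \eqref{decay},
\[
\sup_{|x-y|\le1/m}\ \sum_{l,k}|\varphi_l(x-k)-\varphi_l(y-k)|\to0\quad\text{as }m\to\infty .
\]
Hence $\frac1m\Z$ is a set of sampling for $V^\infty(\Phi)$ when $m$ is large. By Lemma \ref{known}(ii), it is one for every $V^q(\Phi)$. Any set of interpolation $\Lambda_0$ thus lies in the set of sampling $\Lambda_0\cup\frac1m\Z$, and (ii) also follows from Theorem \ref{matrix}.

For (iii), take $\Lambda=\frac1m\Z$. The range of $A$ is invariant under integer translations. Theorem \ref{matrix} gives a complete interpolating set $X$ with an integer period $N$. After a Fourier transform, $A_X$ becomes multiplication by a matrix function with $|X\cap[0,N)|$ rows and $rN$ columns. Since $A_X$ is invertible, these two numbers are equal.

Let $S_j$ be the function whose coefficients form the column of $A_X^{-1}$ with index $x_j$. The other columns are translates of these, and the formula expresses the identity $c=A_X^{-1}(A_Xc)$. Finally, $A_X^{-1}\in\A_s$, and the weighted $\ell^2$ space in \eqref{decay} is closed under convolution for $s>1/2$. So $S_j$ satisfies \eqref{decay}.
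\end{proof}

\begin{rem}
The function $\sin(\pi x)/(\pi x)$ has orthonormal shifts and satisfies \eqref{decay} for every $s<1/2$. Seip's example \cite{S95} therefore shows that Theorem \ref{samplingthm}(i) and Theorem \ref{matrix} fail in $\ell^2$ for every $s<1/2$. The example in the introduction shows that one cannot always take $N=1$ in (iii).
\end{rem}

In higher dimensions no amount of decay or smoothness suffices. It is well known that a Gaussian Gabor frame contains no Riesz basis. We use this fact to obstruct sampling in a space that does have an orthonormal basis of shifts.

\begin{thm}\label{plane}
For each $d\geq2$ there are Schwartz functions $\varphi_1,\varphi_2$ on $\R^d$, with orthonormal $\Z^d$-shifts, that have the following property. There is no set $X\subset\R^d$ for which restriction is an isomorphism of $V^2(\varphi_1,\varphi_2)$ onto $\ell^2(X)$.
\end{thm}

\begin{proof}
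Let $g_1(t)=e^{-\pi t^2}$ and $g_2=g_1(\cdot-1/2)$. The operators
\[
\pi(k)h(t)=e^{2\pi ik_2t}h(t-k_1),\qquad k\in\Z^2,
\]
form a unitary representation of $\Z^2$ on $L^2(\R)$. The family $\{\pi(k)g_j:k\in\Z^2,\ j=1,2\}$ is the Gaussian Gabor system over $\frac12\Z\times\Z$. By the theorems of Seip and Wallst\'en \cite{S92}, a separated set of time-frequency shifts of $g_1$ is a frame exactly when its lower density exceeds $1$, and a Riesz sequence exactly when its upper density is below $1$. So our family is a frame that contains no Riesz basis.

Its Gram matrix is a convolution operator on $\ell^2(\Z^2;\mathbb C^2)$ with smooth symbol and closed range. By the contour integral formula, the projection $P$ onto this range is also a convolution operator with smooth symbol. It has no base. If $d>2$, we let $P$ act separately on each plane $\Z^2\times\{n\}$, $n\in\Z^{d-2}$, and it still has no base.

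Consider the isometry
\[
A:\ell^2(\Z^d;\mathbb C^2)\to\ell^2(\Z^d;\mathbb C^4),\qquad Ac=\big(Pc,\ (1-P)c\big).
\]
For any set $Y$ of rows, $A_Y$ is the direct sum of a restriction map on $\ran P$ and a restriction map on $\ker P$. The first of these is never bijective. Hence $A_Y$ is never invertible.

Take $b_1,\dots,b_4\in C_c^\infty((0,1)^d)$ with disjoint supports and unit $L^2$-norms, and define
\[
\varphi_l=\sum_{k\in\Z^d}\sum_{j=1}^4A_{(k,j),(0,l)}\,b_j(\cdot-k),\qquad l=1,2.
\]
These are Schwartz functions, because the entries of $A$ decay rapidly. The function with coefficients $c$ is $\sum_{k,j}(Ac)_{k,j}\,b_j(\cdot-k)$. In particular, the shifts of $\varphi_1,\varphi_2$ are orthonormal.

Suppose that restriction to $X$ is an isomorphism. Each sample is a multiple of one coordinate of $Ac$. By surjectivity, the multipliers are nonzero, and different points of $X$ correspond to different coordinates. The sampling matrix is thus $\Delta A_Y$, where $Y$ is a set of rows and $\Delta$ is a bounded injective diagonal operator. Since $\Delta A_Y$ is onto, $\Delta$ is invertible. Then $A_Y$ is invertible, a contradiction.
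\end{proof}

\subsection{Other Applications.}

An oversampled filter bank maps $x\in\ell^2(\Z)$ to the sequences $\big((h_j*x)(nD)\big)_{n\in\Z}$, $j=1,\dots,m$. Suppose that it is bounded below and that $\sum_k(1+|k|)^{2s}|h_j(k)|^2<\infty$ for some $s>1/2$. By Theorem \ref{matrix}, its outputs can be punctured periodically so as to leave a critically sampled system with stable perfect reconstruction.

Theorem \ref{mainthm} also applies to finite matrices, after extension by zero. For a general projection of rank $r$ in $\mathbb C^n$, the choice of a submatrix of maximal volume gives a $c$-base with $c^{-2}=1+r(n-r)$; see \cite{GTZ}. For a projection with $\|P\|_{\A_s}\le K$, $s>1/2$, our bound depends on neither $r$ nor $n$. Well-conditioned sets of columns of a localized projection are what the method of selected columns of the density matrix \cite{DLY} requires. In one dimension they therefore always exist, uniformly in the size of the system. The matrix $A$ in the proof of Theorem \ref{plane} shows that in two dimensions they may fail to exist, even if the range of the projection has a localized orthonormal basis.

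Two questions remain open. We do not know whether Theorem \ref{plane} holds with a single generator. We also do not know whether Theorem \ref{matrix} holds for the matrices in $\mathcal C$ that belong to no $\A_s$ with $s>1/2$.

\end{document}
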